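\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\sfUC}{{\mathsf{UC}}}
\newcommand{\sfM}{{\mathsf{M}}}
\newcommand{\sfB}{{\mathsf{B}}}
\newcommand{\1}{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Integration by Parts and the Coalescence of KPZ Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

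\begin{abstract}
We prove an integration by parts formula for the law of the KPZ fixed point at positive times, valid for every initial profile. It expresses the spatial derivative of any multi-point, multi-time expectation through the coalescence of geodesics in the directed landscape. For flat initial data, and for Brownian initial data with any diffusion coefficient, we deduce the two-point function between two arbitrary times. This extends a formula of Pimentel in which one of the times is zero. We identify the derivative of the Airy$_1$ covariance with a coalescence probability, and that of the Airy$_2$ covariance with a mean coalescence time, so that both covariances are convex. Together with an interpolation from Stein's method, the formula also gives the exact density of shocks. In the flat case this density is an explicit multiple of the mean of the GOE Tracy-Widom distribution.
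\end{abstract}

\section{Introduction}

A one-dimensional interface that grows under local random dynamics, at a speed that depends nonlinearly on its slope, is expected to belong to the Kardar-Parisi-Zhang (KPZ) universality class. When height, space and time are rescaled with exponents $1:2:3$, it should converge to the KPZ fixed point, a Markov process constructed by Matetski, Quastel and Remenik \cite{MaQuRe}. This process can be realized through the directed landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag \cite{DaOrVi,NiQuRe} as
\begin{equation}\label{Evo}
\fh_t(x)=\max_{z\in\R}\big\{\fh_0(z)+\cL(z,0;x,t)\big\}\,.
\end{equation}
The maximum is achieved along a path, the geodesic of $(x,t)$, which reaches time zero at a point $Z_t(x)$ that we call its root. Geodesics of different points may merge, and together they form a forest. Three kinds of initial data have received most of the attention. The narrow wedge at the origin gives $\fh_1(x)=\cA_2(x)-x^2$, and the flat profile gives $\fh_1(x)=2^{1/3}\cA_1(2^{-2/3}x)$, where $\cA_1$ and $\cA_2$ are the Airy processes. The third is $\fh_0=\beta\fb$, with $\fb$ a standard two-sided Brownian motion \cite{ChFeSp}. It is stationary when $\beta^2=2$, and we regard the flat profile as the case $\beta=0$.
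\medskip

In the stationary regime the two-point function of the slope $\partial_x\fh$ is the scaling function of Pr\"ahofer and Spohn \cite{PrSp}. Pimentel \cite{Pi} treated every $\beta>0$. By integrating by parts with respect to $\fb$, he showed that the correlation between the slopes at times $0$ and $t$ is $\beta^2$ times the law of $Z_t(0)$. His argument uses the Gaussian nature of the initial profile, so one of the two times has to be zero. Out of stationarity it does not reach the correlations between two positive times, and it gives nothing for flat or curved interfaces, whose correlations are the ones measured in \cite{TaSa}.

Two kinds of results are available for such correlations. There are determinantal formulas for joint laws, at one time \cite{MaQuRe} and at several times \cite{JoRa,Liu}. There are also asymptotic results for close or distant times \cite{FeSp,FeOc,BaGa,BaGaZh} and for distant points \cite{BaBuFe,ChPu}. Several of the latter rest on the principle that two heights are correlated to the extent that their geodesics meet. The purpose of this article is to turn that principle into an identity.
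\medskip

To state the simplest case, take $x<y$ and let $T$ be the time at which the geodesics of $(x,t)$ and $(y,t)$ merge, with $T=0$ if they never do. For every initial profile and every test function $\Phi(v_0,v_1)$, evaluated at $(\fh_t(x),\fh_t(y))$, we prove that
\begin{equation}\label{Intro1}
t\,\partial_x\E\left[\Phi\right]=2\,\E\left[(Z_t(x)-x)\,\partial_0\Phi\right]+\E\left[T\,\partial_0\partial_1\Phi\right]\,.
\end{equation}
The first term on the right comes from shear invariance. The second says that the whole interaction between the two heights is carried by the merging point. The same formula holds for any number of points at any times, with one such term for each geodesic that may merge with that of $(x,t)$ (Theorem \ref{IBP1}). For $\fh_0=\beta\fb$ there is a companion formula (Theorem \ref{IBP2}). Applied to one increment $\Delta=\fh_t(y)-\fh_t(x)$, it reads
\begin{equation}\label{Intro2}
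\partial_y\E\left[\Psi(\Delta)\right]=\tfrac12\,\E\left[\Psi''(\Delta)\left(2\cdot\1_{\{T>0\}}+\beta^2\,\1_{\{T=0\}}\right)\right]\,.
\end{equation}
This is a heat equation whose diffusion coefficient is $2$ if the geodesics merge and $\beta^2$ if they do not.
\medskip

The first application is the two-point function at times $0<s\leq t$ (Theorem \ref{TwoPoint}). Let $W$ be the position at time $s$ of the geodesic of $(0,t)$. Let $[A,B]$ be the interval of points at time $s$ that have the same root as $(0,t)$. We call such an interval a basin and its endpoints shocks. Then
\begin{equation}\label{Intro3}
\E\left[\partial_x\fh_t(0)\,\partial_x\fh_s(y)\right]dy=2\,\P[W\in dy]+\frac{\beta^2-2}{2}\Big(\P[A\in dy]+\P[B\in dy]\Big)\,.
\end{equation}
Thus the departure from stationarity is carried exactly by the two shocks next to the geodesic. At $s=0$ the three points coincide and \eqref{Intro3} becomes the formula of \cite{Pi}. We also obtain the variance of $\fh_t(0)$ itself, whereas \cite{Pi} identifies the derivative of $x\mapsto\Var\fh_t(x)$.
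\medskip

The identities can also be read in the other direction, since one-time laws are explicit for flat and narrow wedge data. For the flat profile, the probability that two geodesics at distance $u$ merge is
$$-\frac{d}{du}\Cov\big(\fh_1(0),\fh_1(u)\big)\,,$$
and for the narrow wedge the same expression is the mean merging time (Theorem \ref{Airy}). Finally, it was conjectured in \cite{Pi} that the roots form a locally finite point process. We compute its intensity, which is also the density of shocks (Theorem \ref{Density}). At time one and for $\beta^2\neq2$ it is
\begin{equation}\label{Intro4}
\rho_\beta=\frac83\cdot\frac{\E\left[\fh_1(0)\right]}{\beta^2-2}\,.
\end{equation}
For the flat profile $\fh_1(0)$ is $2^{-2/3}$ times a GOE Tracy-Widom variable, so $\rho_0=1.0134\ldots$. As a check, letting $\beta\to\infty$ formally in \eqref{Intro4} gives the constant $\frac83\E\max_z\{\fb(z)-z^2\}=2.108\ldots$. This agrees with the value found by Groeneboom \cite{Gr} for the concave majorant of a Brownian motion with parabolic drift.
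\medskip

The proof starts from a semi-discrete polymer. We translate or dilate the noise seen by one endpoint and leave it unchanged for the others. Gaussian integration by parts produces a sum over all the places where two paths overlap, and exchanging the lower parts of the two paths cancels every term but one. We then pass to the directed landscape.

The closest earlier work is that of Gu and Quastel \cite{GuQu}. They combined integration by parts in the noise, a cancellation between two polymers and Stein's method to prove that Brownian motion is invariant for the KPZ equation. Our translation identity at finite temperature is a semi-discrete counterpart of their computation. The exchange of paths is the classical Karlin-McGregor device, and the counting argument in Lemma \ref{Stable} follows Bates, Ganguly and Hammond \cite{BaGaHa}. A different exact relation, between coalescence of semi-infinite geodesics and stationary exit points, is due to Pimentel \cite{Pi2}. To our knowledge \eqref{Intro1}--\eqref{Intro4} are new. Note that for $s<t$ formula \eqref{Intro3} is a geometric representation and not a closed form, and that \eqref{Intro4} leaves out $\beta^2=2$.

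\paragraph{\bf Organization}
Section \ref{KPZ} sets up the notation and states Theorems \ref{IBP1}--\ref{Density}. Section \ref{Approx} contains the estimates needed to approximate geodesics and their merging times. In Section \ref{Gauss} we integrate by parts and prove Theorems \ref{IBP1} and \ref{IBP2}. In Section \ref{Stein} we deduce Theorems \ref{TwoPoint}, \ref{Airy} and \ref{Density}.

\section{The KPZ Fixed Point and its Geodesics}\label{KPZ}

Let $\sfUC$ be the set of upper semicontinuous functions $\varphi:\R\to\R\cup\{-\infty\}$, not identically $-\infty$, such that $\varphi(z)\leq C(1+|z|)$ for some $C$. We consider two cases: either $\fh_0\in\sfUC$ is deterministic, or $\fh_0=\beta\fb$ with $\beta\geq0$ and $\fb$ independent of $\cL$. We define $\fh_t(x)$ by \eqref{Evo} and let $Z_t(x)$ be the rightmost maximizer, which is nondecreasing in $x$. For $p=(x,t)$ with $t>0$ we also write $\fh(p)$ and $Z(p)$.

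We use the following standard facts from \cite{DaOrVi}. The landscape is continuous, has independent increments in time and satisfies the metric composition law. Its law is invariant under translations, spatial reflection, exchange of the two spatial variables and the $1:2:3$ scaling. It differs from $-(x-z)^2/(t-s)$ by a term of logarithmic growth in space, with a random prefactor having all moments. Any two points are joined by a geodesic, which is a.s. unique for a fixed pair. Two geodesics with ordered endpoints are ordered if one of them is unique.

For fixed $p=(x,t)$ and $0\leq s<t$, the increments of $z\mapsto\cL(z,s;p)$ on a compact interval are absolutely continuous with respect to Brownian motion with variance $2$ \cite{CoHa}. The same holds for $\fh_s$ when $s>0$ \cite{SaVi}. Consequently $\fh_s+\cL(\cdot,s;p)$ has a.s. a unique maximizer (see \cite[Section 2]{Pi}). This maximizer has no atoms if $s>0$, or if $s=0$ and $\fh_0=\beta\fb$. It follows that there is a.s. a unique geodesic $\pi_p:[0,t]\to\R$ from $(Z(p),0)$ to $p$, and that $\pi_p(s)$ is the maximizer above.

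Let $p\neq q$ be fixed and let $s$ be the smaller of their times. Then $\pi_p(s)\neq\pi_q(s)$ a.s., and we put
$$\varepsilon(p,q):=\sgn\big(\pi_q(s)-\pi_p(s)\big)\,,\qquad T(p,q):=\sup\big\{r\in[0,s]:\pi_p(r)=\pi_q(r)\big\}\,,$$
with $\sup\emptyset=0$. By uniqueness the two geodesics agree on $(0,T]$ and differ on $(T,s]$.
\medskip

A test function is a function $\Phi(v_0,\dots,v_k)$ of class $C^2$ that grows at most polynomially, together with its first and second derivatives. In the next two theorems $p_j=(x_j,t_j)$, for $1\leq j\leq k$, are fixed points with $t_j>0$. The point $p_0=(x,t)$ has a fixed time $t>0$ and a variable position $x$. We abbreviate
$$H:=\big(\fh(p_0),\dots,\fh(p_k)\big)\,,\qquad \varepsilon_j:=\varepsilon(p_0,p_j)\,,\qquad T_j:=T(p_0,p_j)\,.$$

\begin{thm}\label{IBP1}
Let $\fh_0\in\sfUC$ and let $\Phi$ be a test function. Then $x\mapsto\E[\Phi(H)]$ is locally Lipschitz, and continuously differentiable wherever $p_0\notin\{p_1,\dots,p_k\}$. At such points
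$$t\,\partial_x\E\left[\Phi(H)\right]=2\,\E\left[(Z(p_0)-x)\,\partial_0\Phi(H)\right]+\sum_{j=1}^k\E\left[\varepsilon_jT_j\,\partial_0\partial_j\Phi(H)\right]\,.$$
\end{thm}

\begin{thm}\label{IBP2}
Let $\fh_0=\beta\fb$ with $\beta\geq0$. The same regularity holds, and
\begin{align*}
\partial_x\E\left[\Phi(H)\right]={}&\sum_{j=1}^k\E\Big[\varepsilon_j\Big(\1_{\{T_j>0\}}+\frac{\beta^2}{2}\1_{\{T_j=0\}}\Big)\partial_0\partial_j\Phi(H)\Big]\\
&+\frac{\beta^2}{2}\,\E\Big[\sgn Z(p_0)\sum_{j=0}^k\partial_0\partial_j\Phi(H)\Big]\,.
\end{align*}
Moreover, $T_j>0$ if and only if $Z(p_0)=Z(p_j)$, almost surely.
\end{thm}

The last term reflects the convention $\fb(0)=0$. It vanishes when $\Phi$ depends only on height differences. For $k=0$ and $\Phi(v)=v^2$, Theorem \ref{IBP2} gives $\partial_x\Var\fh_t(x)=\beta^2\E[\sgn Z_t(x)]$, which is \cite[Theorem 2]{Pi}.
\medskip

As in \cite{Pi}, for $\phi\in C^1(\R)$ with compact support we set $X_t^\phi:=-\int\phi'(x)\fh_t(x)dx$, and we write $\phi_1\star\phi_2(z):=\int\phi_1(u)\phi_2(u+z)du$.

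\begin{thm}\label{TwoPoint}
Let $\fh_0=\beta\fb$ with $\beta\geq0$, and let $0<s\leq t$. Let $W:=\pi_{(0,t)}(s)$, and let $[A,B]$ be the closure of $\{y:Z_s(y)=Z_t(0)\}$.
\begin{enumerate}
\item The two-point function is given by
$$\E\big[X_s^{\phi_1}X_t^{\phi_2}\big]=2\,\E\left[\phi_1\star\phi_2(W)\right]+\frac{\beta^2-2}{2}\,\E\left[\phi_1\star\phi_2(A)+\phi_1\star\phi_2(B)\right]\,.$$
\item For $s=t$ and $\beta^2\neq2$,
$$\Var\fh_t(0)=\beta^2\,\E|Z_t(0)|+\frac{2-\beta^2}{4}\,\E[B-A]\,.$$
\item For $\beta=0$ and all $y\in\R$,
$$\Cov\big(\fh_t(0),\fh_s(y)\big)=\E\Big[\frac{|A-y|+|B-y|}{2}-|W-y|\Big]\,.$$
\end{enumerate}
\end{thm}

\begin{thm}\label{Airy}
For $u>0$ let $T(u):=T\big((0,1),(u,1)\big)$. For the flat profile,
$$\P\left[T(u)>0\right]=-\frac{d}{du}\,2^{2/3}\Cov\big(\cA_1(0),\cA_1(2^{-2/3}u)\big)\,,$$
and this probability is $e^{-(1/3+o(1))u^3}$ as $u\to\infty$. For the narrow wedge,
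$$\E\left[T(u)\right]=-\frac{d}{du}\Cov\big(\cA_2(0),\cA_2(u)\big)\,.$$
The covariance functions of $\cA_1$ and $\cA_2$ are nonincreasing and convex on $[0,\infty)$.
\end{thm}

Let $\cS$ be the closed set of points that have no neighborhood on which $Z_1$ is constant. For $\fh_0=\beta\fb$ this set is stationary, and we denote its intensity by $\rho_\beta:=\E\,\#(\cS\cap[0,1))\in[0,\infty]$.

\begin{thm}\label{Density}
Let $\beta\geq0$ with $\beta^2\neq2$. Then
$$\rho_\beta=\frac{8\,\E\left[\fh_1(0)\right]}{3(\beta^2-2)}<\infty\,.$$
In particular $Z_1$ is a step function, and its image is a stationary point process with intensity $\rho_\beta$.
\end{thm}

In the flat case these results determine the law of a basin. By Theorem \ref{Airy} and Palm inversion, the length $\ell$ of a typical basin at time one satisfies $\P[\ell>u]=\rho_0^{-1}\partial_u^2\Cov(\fh_1(0),\fh_1(u))$ for almost every $u$. By Theorems \ref{TwoPoint} and \ref{Density}, if $\chi$ is a GOE Tracy-Widom variable, then
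$$\E[\ell]=\frac{3\cdot2^{2/3}}{4\,|\E\chi|}\qquad\mbox{and}\qquad\frac{\E[\ell^2]}{\E[\ell]}=2^{-1/3}\Var\chi\,.$$

\section{Estimates for Geodesics}\label{Approx}

Let $B_*$ and $B_i$, $i\in\ZZ$, be independent standard two-sided Brownian motions. For $\xi\in\R$ and $m\geq1$, let $\Gamma(\xi,m)$ be the set of paths $z=(z_0<z_1<\dots<z_m=\xi)$, with Lebesgue measure $dz$ on $(z_0,\dots,z_{m-1})$. A path occupies the interval $I_i=(z_{i-1},z_i)$ on line $i$. Its weight and its energy are
$$G(z):=\sum_{i=1}^m\big(B_i(z_i)-B_i(z_{i-1})\big)\,,\qquad\cE(z):=f(z_0)+\gamma B_*(z_0)+G(z)\,.$$
Here $\gamma\geq0$, and $f\in C^1(\R)$ satisfies
\begin{equation}\label{Conf}
f(z)\leq C-z^2/C\quad\mbox{and}\quad|f'(z)|\leq C(1+|z|)\quad\mbox{for some }C\,.
\end{equation}
For $\theta\geq1$ the free energy is
$$F(\xi,m):=\theta^{-1}\log\int_{\Gamma(\xi,m)}e^{\theta\cE(z)}dz\,,$$
and the Gibbs measure has density proportional to $e^{\theta\cE}$. By \eqref{Conf}, the free energy and the Gibbs averages of powers of $|z_0|$ and $|G(z)|$ have all moments, uniformly in $\theta$ and locally uniformly in $\xi$.

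Distinct points in the closure of $\Gamma(\xi,m)$ have energies whose difference is a nondegenerate Gaussian variable. Hence the maximizer of $\cE$ is a.s. unique \cite[Lemma 2.6]{KiPo}. As $\theta\to\infty$, the free energy tends to the maximal energy and the Gibbs measure concentrates on the maximizer.

Consider endpoints $(\xi_j,m_j)$, $0\leq j\leq k$, with $(\xi_0,m_0)$ different from the others. Given the environment, sample paths $z^0,\dots,z^k$ independently from their Gibbs measures, and let $\langle\cdot\rangle$ denote the average over these samples. For $j\geq1$ we define the following.
\begin{itemize}
\item $\sigma_j:=\sgn(z^j_i-z^0_i)$, where $i=m_0\wedge m_j$.
\item $\sfM_j$ is the event that $z^0$ and $z^j$ overlap, that is, $I^0_i\cap I^j_i\neq\emptyset$ for some line $i$.
\item On $\sfM_j$, $q_j$ is the right endpoint of $I^0_i\cap I^j_i$ for the largest such $i$. Off $\sfM_j$, $q_j:=0$.
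\end{itemize}

We now introduce the scaling. For $p=(x,t)$ let $\xi(p):=nt+2n^{2/3}x$ and $m(t):=\lfloor nt\rfloor$. Let $L$ be the maximal weight of a path from $\xi(y,s)$ to $\xi(x,t)$ that uses the lines $m(s)+1,\dots,m(t)$, and set
$$\cL_n(y,s;x,t):=n^{-1/3}\big(L-2n(t-s)-2n^{2/3}(x-y)\big)\,.$$
By \cite[Theorems 1.1 and 1.5]{DaOrVi} there is a coupling in which $\cL_n\to\cL$ locally uniformly a.s., and the rescaled maximizing paths between fixed endpoints converge uniformly to the geodesics of $\cL$. We work in this coupling.

Write $\fh_0=\varphi+\beta\fb$, where $\varphi\in\sfUC$ and either $\beta=0$ or $\varphi=0$. For $n$ large put $N=n^{1/6}$. The function $y\mapsto\sup_w\{\varphi(w)-N|y-w|\}$ is $N$-Lipschitz and decreases to $\varphi$ as $n\to\infty$. Mollify it, changing it by at most $1/N$, subtract $y^2/N$, and call the result $\varphi_n$. Then:
\begin{itemize}
\item $\varphi_n(y)\leq C(1+|y|)$ with $C$ independent of $n$, and $|\varphi_n'(y)|\leq n^{1/6}+2|y|$;
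\item $\liminf\varphi_n(y)\geq\varphi(y)$, and $\limsup\varphi_n(y_n)\leq\varphi(y)$ whenever $y_n\to y$;
\item if $\varphi=0$ then $\varphi_n(y)=-n^{-1/6}y^2$.
\end{itemize}
We take
\begin{equation}\label{Choice}
f(z):=z+n^{1/3}\varphi_n\Big(\frac{z}{2n^{2/3}}\Big)\,,\qquad\gamma:=\frac{\beta}{\sqrt2}\,,\qquad B_*(2n^{2/3}y):=\sqrt2\,n^{1/3}\fb(y)\,.
\end{equation}
For each $n$ this satisfies \eqref{Conf}. The maximal energy of a path to $(\xi(p),m(t))$ equals $nt+\xi(p)+n^{1/3}\fh^n(p)$, where
$$\fh^n(p):=\max_y\big\{\varphi_n(y)+\beta\fb(y)+\cL_n(y,0;p)\big\}\,.$$
We denote the maximizer in $y$ by $Z^n(p)$.

\begin{lem}\label{Moments}
Every moment of $\fh^n(p)$, $Z^n(p)$ and $\cL_n(Z^n(p),0;p)$ is bounded, uniformly over large $n$ and over $p$ in a compact subset of $\R\times(0,\infty)$.
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Moments}}
The maximal weight across $m$ lines and horizontal distance $\ell$ has the law of $\sqrt\ell\,\lambda_m$, where $\lambda_m$ is the top eigenvalue of an $m\times m$ GUE matrix \cite{Bar}. By \cite{LeRi}, together with Gaussian concentration for $u>m^{2/3}$,
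$$\P\big[|\lambda_m-2\sqrt m|>um^{-1/6}\big]\leq Ce^{-cu}\qquad\mbox{for all }u\geq0\,.$$
In particular $\cL_n$ has exponential tails at fixed arguments.

For $i\in\ZZ$ let $S_i:=\sup_{y\in[i,i+1]}\cL_n(y,0;p)$, attained at $y_*$. Then
$$\cL_n(i,-1;p)\geq\cL_n(i,-1;y_*,0)+S_i\,.$$
The lines used by the first term on the right are independent of $(y_*,S_i)$. Given $(y_*,S_i)$, that term is therefore at least $-C$ with probability at least $1/2$. Applying the tail bound to the left side, and using $2\sqrt{m\ell}=m+\ell-(\sqrt m-\sqrt\ell)^2$, we get
$$\P\Big[S_i>C-c\min\{i^2,n^{1/3}|i|\}+u\sqrt{1+|i|}\Big]\leq Ce^{-cu}\,.$$
A union bound over $i$ now gives, for large $n$, random variables $K_n$ with uniformly bounded moments such that for all $y$
$$\cL_n(y,0;p)\leq K_n\qquad\mbox{and}\qquad\varphi_n(y)+\beta\fb(y)+\cL_n(y,0;p)\leq K_n-|y|\,.$$
Evaluating at one fixed $y$ with $\varphi(y)>-\infty$ bounds $\fh^n(p)$ from below. This controls $\fh^n(p)$, and then $|Z^n(p)|\leq K_n-\fh^n(p)$. Finally,
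$$\cL_n(Z^n,0;p)=\fh^n(p)-\varphi_n(Z^n)-\beta\fb(Z^n)$$
is bounded from below by the linear upper bound on $\varphi_n$.

\hfill$\Box$\\

The next lemma excludes geodesics that meet only at time zero.

\begin{lem}\label{Root}
Let $\fh_0=\beta\fb$ with $\beta\geq0$, and fix $p\neq q$. Almost surely, $Z(p)=Z(q)$ implies $T(p,q)>0$.
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Root}}
Let $q=(y,s)$ be the point with the smaller time. By reflection it suffices to consider the event $\pi_p(s)>y$. For rational $y'>y$ put
$$D_{y'}(z):=\cL(z,0;y',s)-\cL(z,0;y,s)\,.$$
Suppose that $Z(p)=Z(q)=\zeta$ and $T(p,q)=0$. Take rationals $y'>\pi_p(s)$ and $z_-<\zeta<z_+$. The unique geodesic from $(z_-,0)$ to $(y,s)$ is weakly to the left of $\pi_q$, and the one from $(z_+,0)$ to $(y',s)$ is weakly to the right of $\pi_p$. So these two geodesics are disjoint.

The geodesics from $(z_-,0)$ to $(y',s)$ and from $(z_+,0)$ to $(y,s)$ must meet. If $D_{y'}(z_-)=D_{y'}(z_+)$, then recombining them at a meeting point gives intersecting geodesics between the original pairs, which is a contradiction. Hence $D_{y'}$ is not constant on any neighborhood of $\zeta$. It remains to show that, for fixed $y'$, the function $D_{y'}$ is a.s. constant near $Z(q)$.

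We use the following theorem of Dauvergne \cite{Da}. On $[-K,K]$, the joint law of the increments of $\cL(\cdot,0;y,s)$ and $D_{y'}$ is absolutely continuous with respect to that of the increments of
$$U_1(z)\qquad\mbox{and}\qquad\max_{-K-1\leq w\leq z}\big(U_2(w)-U_1(w)\big)\,,$$
where $U_1,U_2$ are independent Brownian motions with variance $2$. Under the second law, let $\zeta$ maximize $M:=\beta\fb+U_1$ over $[-K,K]$, and suppose that $\zeta$ is an interior point. Put $\kappa:=2/(2+\beta^2)$. The increments of $U_1-\kappa M$ are independent of those of $M$. Therefore
$$U_2-U_1=U-\kappa M\,,$$
where $U$ is a nondegenerate Brownian motion whose increments are independent of $\zeta$. Almost surely there is $w\in(-K,\zeta)$ with $U(w)>U(\zeta)$. Since $M(w)\leq M(\zeta)$, we get $(U_2-U_1)(w)>(U_2-U_1)(\zeta)$. So the running maximum is constant near $\zeta$. Letting $K\to\infty$ completes the proof.

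\hfill$\Box$\\

Now take $p_0,\dots,p_k$ as in Section \ref{KPZ}, with $p_0=(x,t)\notin\{p_1,\dots,p_k\}$, and let $x^n\to x$. Use the endpoints $(\xi_j,m_j)=(\xi(p_j),m(t_j))$, where $t_0=t$ and $p_0$ is replaced by $(x^n,t)$. Set
\begin{equation}\label{Hn}
H^{n,\theta}_j:=n^{-1/3}\big(F(\xi_j,m_j)-nt_j-\xi_j\big)\,.
\end{equation}

\begin{lem}\label{Stable}
As $\theta\to\infty$ and then $n\to\infty$, we have in probability
$$H^{n,\theta}\to H\,,\qquad\frac{z^0_0}{2n^{2/3}}\to Z(p_0)\,,\qquad\sigma_j\to\varepsilon_j\,,\qquad\frac{q_j}{n}\to T_j\,.$$
If $\fh_0=\beta\fb$, then also $\1_{\sfM_j}\to\1_{\{T_j>0\}}$.
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Stable}}
Let $\hat z^j$ be the maximizer of the energy, so that $z^j\to\hat z^j$ as $\theta\to\infty$. By Lemma \ref{Moments} the roots $Z^n$ are tight. The local uniform convergence of $\cL_n$, the properties of $\varphi_n$ and the uniqueness of $Z(p_j)$ then give $\fh^n\to\fh(p_j)$ and $Z^n\to Z(p_j)$ at the $j$-th endpoint.

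For fixed $0<s<t_j$, consider the rescaled position $(\hat z^j_{m(s)}-ns)/(2n^{2/3})$. It is tight, because with high probability $\hat z^j$ lies between two maximizing paths with fixed endpoints. Every limit point maximizes $\cL(Z(p_j),0;\cdot,s)+\cL(\cdot,s;p_j)$. By uniqueness,
\begin{equation}\label{Pos}
\hat z^j_{m(s)}=ns+2n^{2/3}\big(\pi_{p_j}(s)+o(1)\big)\qquad\mbox{in probability}\,.
\end{equation}
This also holds for $s=0$ and $s=t_j$, and it proves the first three limits.

Say that $\hat z^0$ and $\hat z^j$ touch on line $i$ if their closed intervals on that line intersect. In that case we may exchange their coordinates $0,\dots,i-1$ without changing the sum of the energies. By uniqueness, these coordinates agree.

\smallskip
\emph{No overlap above $T_j$.} Fix $s<t\wedge t_j$. On the event $T_j<s$, \eqref{Pos} shows that $\hat z^0_{m(s)}\neq\hat z^j_{m(s)}$ with probability tending to one. Then the maximizers do not touch above line $m(s)$, so for large $\theta$ the samples do not overlap there. Hence $-o(1)\leq q_j/n\leq s+o(1)$.

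If $\fh_0=\beta\fb$ and $T_j=0$, then $Z(p_0)\neq Z(p_j)$ by Lemma \ref{Root}. The same argument with $s=0$ shows that the samples do not overlap at all.

\smallskip
\emph{Overlap just below $T_j$.} We use Hammond's bound \cite[Theorem 1.1]{Ha} for two paths. Fix $K$ and $s<s'$. For $a,a'\in[-K,K]$, consider the probability that two disjoint maximizing paths lead from $[a-2\eta,a+2\eta]$ at time $s$ to $[a'-2\eta,a'+2\eta]$ at time $s'$, in rescaled coordinates. Its limit superior as $n\to\infty$ is at most $\eta^{3/2-o(1)}$ as $\eta\to0$, uniformly in $a$ and $a'$.

Fix $0<s_0<s_1<s_2<s_3<s_4$, and work on the event that $T_j>s_4$ and $|\pi_{p_0}|<K-1$. By \eqref{Pos}, the rescaled positions of the two maximizers at times $s_1,\dots,s_4$ are within $\eta$ of each other, with probability tending to one. Suppose that they do not touch between these times. Then there are $a_1,\dots,a_4\in\eta\ZZ\cap[-K,K]$ such that Hammond's event occurs for $(a_i,s_i)$ and $(a_{i+1},s_{i+1})$, for each $i=1,2,3$. The three events depend on disjoint sets of lines, so they are independent. The probability of this is asymptotically at most
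$$C\eta^{-4}\,\eta^{9/2-o(1)}\,,$$
which tends to zero with $\eta$.

Thus, with probability tending to one, the maximizers touch above line $m(s_1)$, and so they agree up to that line. By \eqref{Pos} they then share an interval of positive length on some line above $m(s_0)$. For large $\theta$ the samples overlap on that line. Hence $\sfM_j$ occurs and $q_j/n\geq s_0-o(1)$. Since $K$, $s$ and $s_0,\dots,s_4$ are arbitrary, the last two limits follow.

\hfill$\Box$\\

\section{Gaussian Integration by Parts}\label{Gauss}

We use Gaussian integration by parts in the form of Price's formula \cite{Pr}. Let $Y(a)$ be a centered Gaussian vector whose covariance matrix $C(a)$ is Lipschitz in $a$, and let $\Psi$ be a test function. Then $\E[\Psi(Y(a))]$ is absolutely continuous in $a$, and
\begin{equation}\label{Price}
\frac{d}{da}\E\left[\Psi(Y(a))\right]=\frac12\sum_{\alpha,\alpha'}C_{\alpha\alpha'}'(a)\,\E\left[\partial_\alpha\partial_{\alpha'}\Psi(Y(a))\right]\,.
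\end{equation}
In the next lemma $\theta$ is finite, $f$ is any function satisfying \eqref{Conf}, and the test function $\Psi$ is evaluated at $(F_0,\dots,F_k)$, where $F_j:=F(\xi_j,m_j)$.

\begin{lem}\label{Exact}
We have
\begin{equation}\label{Trans}
\begin{split}
\partial_{\xi_0}\E[\Psi]=\E\Big\langle&f'(z^0_0)\,\partial_0\Psi+\frac12\sum_{j=1}^k\sigma_j\big(\1_{\sfM_j}+\gamma^2\1_{\sfM_j^c}\big)\partial_0\partial_j\Psi\\
&+\frac{\gamma^2}{2}\sgn(z^0_0)\sum_{j=0}^k\partial_0\partial_j\Psi\Big\rangle\,.
\end{split}
\end{equation}
If $\gamma=0$ and $\xi_0>0$, then also
\begin{equation}\label{Dil}
\xi_0\,\partial_{\xi_0}\E[\Psi]=\E\Big\langle\Big(z^0_0f'(z^0_0)+\frac{G(z^0)}{2}+\frac{m_0}{\theta}\Big)\partial_0\Psi+\frac12\sum_{j=1}^k\sigma_jq_j\,\partial_0\partial_j\Psi\Big\rangle\,.
\end{equation}
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Exact}}
Write $\Gamma_j=\Gamma(\xi_j,m_j)$. We deform the random part of the energy on $\Gamma_0$, and leave $F_1,\dots,F_k$ unchanged. For \eqref{Trans} we replace it by $\gamma B_*(z_0+a)+G(z+a)$. For \eqref{Dil} we replace it by $\lambda^{-1/2}G(\lambda z)$, where $\lambda=1+a$. Let $X(a)$ be the resulting free energy. We compute in two ways the derivative at $a=0$ of
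$$J(a):=\E\left[\Psi(X(a),F_1,\dots,F_k)\right]\,.$$

\emph{Change of variables.} Substitute $w=z+a$ in the first case and $w=\lambda z$ in the second, where the Jacobian is $\lambda^{-m_0}$. In every $L^r$ we obtain, respectively,
\begin{align}
X(a)&=F(\xi_0+a,m_0)-a\,\langle f'(z^0_0)\rangle+o(a)\,,\label{Ch1}\\
X(a)&=F(\lambda\xi_0,m_0)-a\,\big\langle z^0_0f'(z^0_0)+\tfrac12G(z^0)+m_0/\theta\big\rangle+o(a)\,.\label{Ch2}
\end{align}
Here we used that the Gibbs averages are continuous in $L^r$ with respect to the endpoint and the deformation of the weights, by \eqref{Conf} and dominated convergence. Once $J'(0)$ is known to exist, it follows that the left sides of \eqref{Trans} and \eqref{Dil} exist. Each equals $J'(0)$ plus the term in $\partial_0\Psi$ on the corresponding right side.

\smallskip
\emph{Price's formula.} Let $\nu_j$ be the probability measure on $\Gamma_j$ with density proportional to $e^{\theta f(z_0)}$. Replace each $\nu_j$ by the empirical measure of finitely many independent points drawn from it. Then $\Psi$ becomes a test function of finitely many Gaussian weights, and \eqref{Price} applies in integrated form.

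By \eqref{Conf}, the exponentials of these weights have all moments under $\nu_j\otimes\P$. The partition sums also have bounded negative moments, by Jensen's inequality. The derivatives of the covariances are bounded by $C(1+|z_0|+|z_0'|)$. So the law of large numbers allows us to return to the measures $\nu_j$. The resulting integrand is continuous in $a$ near $0$, since two paths have a common coordinate only on a null set. It remains to compute it at $a=0$.

For two paths $z,\tilde z\in\Gamma_0$, neither deformation changes the covariance of $G$. The term in $B_*$ contributes the derivative $\frac{\gamma^2}{2}(\sgn z_0+\sgn\tilde z_0)$. The Hessian of the free energy with respect to the weights is $\theta(\diag\mu-\mu\otimes\mu)$, where $\mu$ is the Gibbs measure, and it annihilates kernels of the form $v(z)+v(\tilde z)$. Hence this block contributes
$$\frac{\gamma^2}{2}\,\E\big\langle\sgn(z^0_0)\,\partial_0^2\Psi\big\rangle\,.$$

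For $z\in\Gamma_0$ and $z'\in\Gamma_j$ with $j\geq1$, line $i$ contributes to the covariance the length $|(I_i+a)\cap I_i'|$ in the first case and $\lambda^{-1/2}|\lambda I_i\cap I_i'|$ in the second. If $I_i\cap I_i'=(l_i,r_i)$ is nonempty, the derivative of this quantity at $a=0$ is
$$\tfrac12\,u(r_i)\sgn(z_i'-z_i)+\tfrac12\,u(l_i)\sgn(z_{i-1}'-z_{i-1})\,,$$
where $u(w)=1$ in the first case and $u(w)=w$ in the second. Therefore this block contributes $\E[\langle K(z^0,z^j)\rangle\,\partial_0\partial_j\Psi]$, where
\begin{equation}\label{Kernel}
\begin{split}
K(z,z')={}&\frac{\gamma^2}{2}\big(\sgn z_0+\sgn(z_0'-z_0)\big)\\
&+\frac12\sum_{i:\,I_i\cap I_i'\neq\emptyset}\Big(u(r_i)\sgn(z_i'-z_i)+u(l_i)\sgn(z_{i-1}'-z_{i-1})\Big)\,.
\end{split}
\end{equation}

\emph{Exchange of paths.} Fix the environment. On the event that the highest line of overlap is $i$, exchange $(z_0,\dots,z_{i-1})$ with $(z_0',\dots,z_{i-1}')$. Since $z_{i-1}\vee z_{i-1}'<z_i\wedge z_i'$, the result is again a pair of paths. This involution preserves Lebesgue measure and the sum $\cE(z)+\cE(z')$, and so it preserves the product of the Gibbs measures. It also preserves every intersection $I_l\cap I_l'$, and it reverses $\sgn(z_l'-z_l)$ for all $l<i$.

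On this event, therefore, all the signs of differences in \eqref{Kernel} average to zero except one, which leaves $\frac12u(r_i)\sgn(z_i'-z_i)$. A line without overlap preserves the order of the two paths. Hence this term equals $\frac12u(q_j)\sigma_j$. For the same reason $\sgn(z_0'-z_0)=\sigma_j$ when there is no overlap at all. Thus
$$\big\langle K(z^0,z^j)\big\rangle=\Big\langle\frac12\,\sigma_j\,u(q_j)\1_{\sfM_j}+\frac{\gamma^2}{2}\,\sigma_j\1_{\sfM_j^c}+\frac{\gamma^2}{2}\sgn z^0_0\Big\rangle\,.$$
Adding the blocks gives $J'(0)$. Together with \eqref{Ch1} and \eqref{Ch2}, this proves the lemma.

\hfill$\Box$\\

\paragraph{\bf Proof of Theorems \ref{IBP1} and \ref{IBP2}}
We use \eqref{Choice} and \eqref{Hn}, and put $R_{n,\theta}(x):=\partial_x\E[\Phi(H^{n,\theta})]$. Note that $\partial_x=2n^{2/3}\partial_{\xi_0}$. Each derivative in a free energy brings a factor $n^{-1/3}$, and the centering in \eqref{Hn} depends on $\xi_0$. Write $Y:=z^0_0/(2n^{2/3})$.

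For Theorem \ref{IBP2} we use \eqref{Trans}. Since $f'(z^0_0)-1=\frac12n^{-1/3}\varphi_n'(Y)$ and $\gamma^2=\beta^2/2$, it becomes
$$R_{n,\theta}(x)=\E\Big\langle\varphi_n'(Y)\partial_0\Phi+\sum_{j=1}^k\sigma_j\Big(\1_{\sfM_j}+\frac{\beta^2}{2}\1_{\sfM_j^c}\Big)\partial_0\partial_j\Phi+\frac{\beta^2}{2}\sgn(Y)\sum_{j=0}^k\partial_0\partial_j\Phi\Big\rangle\,.$$
In this case $\varphi_n'(Y)=-2n^{-1/6}Y$, and $Z(p_0)\neq0$ almost surely.

For Theorem \ref{IBP1} we use \eqref{Dil}, which becomes
$$\frac{\xi_0}{n}R_{n,\theta}(x)=\E\Big\langle2n^{-2/3}\Big(z^0_0f'(z^0_0)+\frac{G(z^0)}{2}+\frac{m_0}{\theta}-\xi_0\Big)\partial_0\Phi+\sum_{j=1}^k\sigma_j\frac{q_j}{n}\,\partial_0\partial_j\Phi\Big\rangle\,.$$
As $\theta\to\infty$ we have $Y\to Z^n:=Z^n(p_0)$ and
$$G(z^0)\to2nt+2n^{2/3}(x-Z^n)+n^{1/3}\cL_n(Z^n,0;p_0)\,.$$
So the coefficient of $\partial_0\Phi$ tends to
$$2(Z^n-x)+n^{-1/3}\big(2Z^n\varphi_n'(Z^n)+\cL_n(Z^n,0;p_0)\big)\,.$$
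By Lemma \ref{Moments} and the bound on $\varphi_n'$, the second summand is $O(n^{-1/6})$ in every $L^r$. Also $\xi_0/n\to t$ and $|q_j|\leq|z^0_0|+\xi_0$.

In either case, let $R(x)$ be the value of $\partial_x\E[\Phi(H)]$ asserted by the theorem. Lemmas \ref{Moments} and \ref{Stable} show that
\begin{equation}\label{Conv}
\lim_{n\to\infty}\limsup_{\theta\to\infty}\big|R_{n,\theta}(x^n)-R(x)\big|=0
\end{equation}
whenever $x^n\to x$ and $(x,t)\notin\{p_1,\dots,p_k\}$. Because the sequence $x^n$ is arbitrary, a diagonal argument shows that $R$ is continuous at such $x$.

For fixed $n$, the function $R_{n,\theta}$ is bounded on compact sets uniformly in $\theta$. By Lemma \ref{Moments}, $\limsup_\theta|R_{n,\theta}|$ is bounded on compact sets uniformly in $n$. Moreover $\E[\Phi(H^{n,\theta})]\to\E[\Phi(H)]$ for every $x$ with $(x,t)\notin\{p_1,\dots,p_k\}$, and $\E[\Phi(H)]$ is continuous in $x$. Integrating \eqref{Conv} in $x$, we conclude that $\E[\Phi(H)]$ is an indefinite integral of the locally bounded function $R$. This proves both formulas and the stated regularity. The last assertion of Theorem \ref{IBP2} is Lemma \ref{Root}.

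\hfill$\Box$\\

\section{Covariances and Stein's Method}\label{Stein}

For $\fh_0=\beta\fb$, the fields $\fh_t(x)-\fh_0(x)$ and $Z_t(x)-x$ are jointly stationary in $x$, and the model is symmetric under reflection. In particular $\E[\fh_t(x)]$ does not depend on $x$, and basins are bounded.

\paragraph{\bf Proof of Theorem \ref{TwoPoint}}
The variable $W$ is symmetric, and it is integrable by the parabolic decay of $\cL$. We have $W\in[A,B]$, and $A$ has the law of $-B$. Let $V(y):=\Var(\fh_s(y)-\fh_t(0))$. Apply Theorem \ref{IBP2} with $p_0=(y,s)$, $p_1=(0,t)$ and $\Phi=(v_0-v_1)^2$. For almost every $y$,
$$V'(y)=\E\Big[\sgn(y-W)\big(2+(\beta^2-2)\1_{\{y\notin[A,B]\}}\big)\Big]\,.$$
Hence there is a constant $c$ such that
\begin{equation}\label{Vario}
V(y)=c+\E\Big[2|y-W|+(\beta^2-2)\dist\big(y,[A,B]\big)\Big]\,.
\end{equation}
In the sense of distributions, $\frac12V''$ is therefore the right side of \eqref{Intro3}, which is a symmetric measure. By stationarity,
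$$\E\big[X_s^{\phi_1}X_t^{\phi_2}\big]=-\frac12\iint\phi_1'(y)\phi_2'(x)V(y-x)\,dx\,dy=\frac12\int\phi_1\star\phi_2(z)\,V''(dz)\,.$$
This proves the first statement.

To find $c$ we let $y\to+\infty$. Write $\fh_s(y)=D(y)+\fh_0(y)$, where $D$ is stationary. The Malliavin derivative computed in \cite[Lemma 3]{Pi} gives, for $y\geq0$,
$$\Cov\big(\fh_t(0),\fh_0(y)\big)=\beta^2\,\E\big[y\wedge Z_t(0)_+\big]\to\frac{\beta^2}{2}\E|Z_t(0)|\,.$$
After a shift by $-y$, it also gives
$$\Cov\big(D(y),\fh_0(y)\big)=-\Cov\big(\fh_s(0),\fh_0(-y)\big)\to-\frac{\beta^2}{2}\E|Z_s(0)|\,.$$
The landscape is mixing under spatial shifts \cite[Appendix B]{BuSeSo}, and so are the increments of $\fb$. Thus $\Cov(D(y),\fh_t(0))\to0$. Altogether,
$$V(y)-\beta^2y\to\Var\fh_t(0)+\Var\fh_s(0)-\beta^2\E|Z_t(0)|-\beta^2\E|Z_s(0)|\,.$$
On the other hand, by \eqref{Vario},
$$V(y)-\beta^2y=c+(2-\beta^2)\,\E[B\wedge y]+o(1)\,.$$
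For $\beta^2\neq2$ it follows that $\E[B]=\frac12\E[B-A]$ is finite, and that
\begin{equation}\label{Const}
c+\frac{2-\beta^2}{2}\,\E[B-A]=\Var\fh_t(0)+\Var\fh_s(0)-\beta^2\E|Z_t(0)|-\beta^2\E|Z_s(0)|\,.
\end{equation}
If $s=t$, then $W=0$ and $V(0)=0$, so $c=0$. This gives the second statement. If $\beta=0$, then \eqref{Vario} and \eqref{Const} give
$$\Cov\big(\fh_t(0),\fh_s(y)\big)=\E\Big[\frac{B-A}{2}+\dist\big(y,[A,B]\big)-|W-y|\Big]\,.$$
The first two terms inside the expectation add up to $\frac12(|A-y|+|B-y|)$, which proves the third statement.

\hfill$\Box$\\

\paragraph{\bf Proof of Theorem \ref{Airy}}
Take $p_0=(u,1)$, $p_1=(0,1)$ and $\Phi=v_0v_1$, so that $\varepsilon_1=-1$. Let $c(u):=\Cov(\fh_1(0),\fh_1(u))$. In the flat case, Theorem \ref{IBP2} gives $c'(u)=-\P[T(u)>0]$. For the narrow wedge $Z(p_0)=0$, and Theorem \ref{IBP1} gives
$$\partial_u\E\left[\fh_1(u)\fh_1(0)\right]=-2u\,\E\left[\fh_1(0)\right]-\E\left[T(u)\right]\,.$$
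Since $\E[\fh_1(u)]=\E[\fh_1(0)]-u^2$, this says that $c'(u)=-\E[T(u)]$. Geodesics are ordered, so $T(u)$ is nonincreasing in $u$. Hence $c$ is nonincreasing and convex in both cases.

Basu, Busani and Ferrari \cite{BaBuFe} proved that $\Cov(\cA_1(0),\cA_1(u))=e^{-(4/3+o(1))u^3}$. In the flat case this means $c(u)=e^{-(1/3+o(1))u^3}$. By convexity $c(u)-c(u+1)\leq-c'(u)\leq c(u-1)$, which gives the asymptotics of $\P[T(u)>0]$.

\hfill$\Box$\\

For the last theorem we read Theorem \ref{IBP2} as a Stein identity for the profile $h:=\fh_1-\fh_1(0)$. We use it to compare the growth speed of $h$ with that of a Brownian motion. For $y\in\R$ let $\sfB(y)$ be the closure of $\{y':Z_1(y')=Z_1(y)\}$, and put
$$\kappa(z,y):=|z-y|+\frac{\beta^2-2}{2}\dist\big(z,\sfB(y)\big)\,.$$
Let $\Lambda\subset\R$ be finite. Let $\Psi$ be a test function of $(h(y))_{y\in\Lambda}$ that is unchanged when a constant is added to all its arguments. Apply Theorem \ref{IBP2} to $\Phi=v_0\Psi$ and integrate in $x$ from $0$ to $z$. This gives
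\begin{equation}\label{SteinId}
\E\left[h(z)\Psi\right]=-\sum_{y\in\Lambda}\E\Big[\big(\kappa(z,y)-\kappa(0,y)\big)\,\partial_y\Psi\Big]\,.
\end{equation}
A Brownian motion with variance $2$ satisfies the same identity with $|z-y|$ in place of $\kappa(z,y)$.

\paragraph{\bf Proof of Theorem \ref{Density}}
Fix $\delta>0$. The process $g(z):=\cL(z,1;0,1+\delta)+z^2/\delta$ is stationary and independent of $(h,\cS)$. Let $\fb'$ be a further independent standard two-sided Brownian motion. For $r\in[0,1]$ define
$$Y_r:=\sqrt r\,h+\sqrt{2(1-r)}\,\fb'+g\,,\qquad\psi_\theta(r):=\E\Big[\theta^{-1}\log\int_\R e^{\theta(Y_r(z)-z^2/\delta)}dz\Big]\,.$$
As $\theta\to\infty$, the value $\psi_\theta(0)$ tends to the mean height at time $\delta$ in the stationary regime. That mean is additive in $\delta$ and proportional to $\delta^{1/3}$, so it is zero. The value $\psi_\theta(1)$ tends to $\E[\fh_{1+\delta}(0)-\fh_1(0)]$. By scaling,
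\begin{equation}\label{Ends}
\lim_{\theta\to\infty}\big(\psi_\theta(1)-\psi_\theta(0)\big)=\big((1+\delta)^{1/3}-1\big)\,\E\left[\fh_1(0)\right]\,.
\end{equation}

\emph{Interpolation.} Let $\mu^x$ be the probability measure with density proportional to $e^{\theta(Y_r(z)-(z-x)^2/\delta)}$, and let $\mu:=\mu^0$. First replace the integral in $\psi_\theta$ by a Riemann sum over a finite grid $\Lambda$, and write $\mu_z$ for the corresponding weights. Then
$$\psi_\theta'(r)=\frac{1}{2\sqrt r}\sum_z\E\left[h(z)\mu_z\right]-\frac{1}{2\sqrt{1-r}}\sum_z\E\big[\sqrt2\,\fb'(z)\mu_z\big]\,.$$
The derivative of $\mu_z$ with respect to $h(y)$ is $\theta\sqrt r(\1_{\{z=y\}}\mu_z-\mu_z\mu_y)$, and its sum over $z$ is zero. So \eqref{SteinId}, applied conditionally on $\fb'$ and $g$, gives
$$\sum_z\E\left[h(z)\mu_z\right]=\theta\sqrt r\sum_{z,y}\E\left[\kappa(z,y)\mu_z\mu_y\right]\,.$$
The Brownian sum is given by the same expression, with $\sqrt{1-r}$ and $|z-y|$. The terms in $|z-y|$ therefore cancel in $\psi_\theta'(r)$.

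For $z<y$ put $w(z,y):=\dist(z,\sfB(y))+\dist(y,\sfB(z))$. This function is at most $2(y-z)$ and is continuous almost everywhere. The parabola provides domination, so we may refine the grid and obtain
\begin{equation}\label{Interp}
\psi_\theta(1)-\psi_\theta(0)=\frac{(\beta^2-2)\,\delta}{8}\int_0^1Q[w]\,dr\,,
\end{equation}
where
$$Q[v]:=\frac{2\theta}{\delta}\,\E\iint_{z<y}v(z,y)\,\mu(dz)\mu(dy)\,.$$

Let $N(z,y):=\#(\cS\cap(z,y))$. If $N=0$, then $w=0$, except when $y$ is one of the countably many jumps of $Z_1$. If $N\geq1$, then $w$ equals $y-z$ plus the length of the gap between $\sfB(z)$ and $\sfB(y)$. Outside the same exceptional set, that gap is zero when $N=1$. Hence, for almost every $(z,y)$,
\begin{equation}\label{Sandwich}
(y-z)\1_{\{N(z,y)\geq1\}}\leq w(z,y)\leq(y-z)N(z,y)\,.
\end{equation}

\emph{Counting shocks.} For $a,x\in\R$ let
$$J(a,x):=\partial_x\mu^x\big((a,\infty)\big)=\frac{2\theta}{\delta}\iint_{z<a<y}(y-z)\,\mu^x(dz)\mu^x(dy)\,.$$
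Then $\int J(a,x)dx=1$ for every $a$. Let $\cS'$ be a point process of finite intensity $\rho'$, jointly stationary with the increments of $Y_r$, and let $N'(z,y):=\#(\cS'\cap(z,y))$. By stationarity (mass transport),
\begin{equation}\label{Count}
Q\big[(y-z)N'\big]=\E\sum_{a\in\cS'}J(a,0)=\E\sum_{a\in\cS'\cap[0,1)}\int J(a,x)\,dx=\rho'\,.
\end{equation}
Together with \eqref{Sandwich}, this gives $Q[w]\leq\rho_\beta$, a bound that is trivial if $\rho_\beta=\infty$.

For the lower bound, suppose that $\cS'\subset\cS$ and that the points of $\cS'$ are at least $K$ apart. Then
$$N'\leq\1_{\{N\geq1\}}+\frac{y-z}{K}\1_{\{y-z>K\}}\,.$$
If $y-z>K$, at least half of the interval $(z,y)$ lies outside $[-K/4,K/4]$. Since $\E\,\mu^x((a,\infty))$ depends only on $a-x$, the function $a\mapsto\E J(a,0)$ is the density of the measure $\E\mu$. Therefore
$$Q\big[(y-z)^2\1_{\{y-z>K\}}\big]\leq2\int_{|a|>K/4}\E J(a,0)\,da=2\,\E\,\mu\big(|z|>K/4\big)\,.$$
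Combining this with \eqref{Sandwich} and \eqref{Count}, we get
\begin{equation}\label{Bounds}
\rho'-\frac2K\,\E\,\mu\big(|z|>K/4\big)\leq Q[w]\leq\rho_\beta\,.
\end{equation}

\emph{Conclusion.} As $\theta\to\infty$, the measure $\mu$ concentrates on the maximizers of $Y_r(z)-z^2/\delta$. These tend to $0$ in probability as $\delta\to0$. So the error term in \eqref{Bounds} vanishes when $\theta\to\infty$ and then $\delta\to0$, also after integration in $r$. By \eqref{Ends} and \eqref{Interp},
\begin{equation}\label{Final}
\rho'\leq\frac{8\,\E\left[\fh_1(0)\right]}{3(\beta^2-2)}\leq\rho_\beta\,.
\end{equation}

It remains to make $\rho'$ close to $\rho_\beta$. Fix $\eta\in(0,1)$ and $b=2^{-l}$. Divide $\R$ into cells of length $b/(1-\eta)$, shifted by an independent uniform variable. In each cell, put in $\cS'$ the leftmost point of $\cS$ in the initial closed subinterval of length $b$, if there is one. The points of $\cS'$ are at least $\eta b$ apart, and
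$$\rho'=(1-\eta)\,b^{-1}\,\P\big[\cS\cap[0,b]\neq\emptyset\big]\,.$$
The quantity $b^{-1}\P[\cS\cap[0,b)\neq\emptyset]$ is the expected number of dyadic intervals of length $b$ in $[0,1)$ that meet $\cS$. It increases to $\rho_\beta$ as $l\to\infty$. Hence the supremum of the admissible values of $\rho'$ is $\rho_\beta$, and \eqref{Final} gives the formula.

In particular $\cS$ is locally finite, so $Z_1$ is a step function. Basins and roots are in a bijection that commutes with shifts. By mass transport, the roots also have intensity $\rho_\beta$.

\hfill$\Box$\\

\end{document}
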